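\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{example}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Grdab}{G^{r,\alpha,\beta}_d}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\title[Euler characteristics of Brill-Noether varieties as constant terms]{Euler characteristics of Brill-Noether varieties\\ as constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

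\begin{document}

\begin{abstract}
We give a short proof of the theorem of Chan and Pflueger that the algebraic Euler characteristic of a Brill-Noether variety of a general twice-marked curve of genus $g$ is a signed count of standard set-valued tableaux with $g$ labels. The projective bundle formula expresses the Euler characteristic as the constant term of a determinant times the $g$th power of a symmetric Laurent polynomial. Removing one factor from this power corresponds to removing the largest label from a tableau.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $0$, and $(X,p,q)$ is a smooth projective curve of genus $g$ over $k$ with two distinct marked points. We are given integers $r,d\ge 0$ and nondecreasing sequences $\alpha=(\alpha_0,\ldots,\alpha_r)$ and $\beta=(\beta_0,\ldots,\beta_r)$ of nonnegative integers.

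\begin{definition}\label{def:G}
Let $G^r_d(X)$ be the scheme of pairs $(L,V)$, where $L$ is a line bundle of degree $d$ and $V\subseteq H^0(X,L)$ has dimension $r+1$ \cite[\S IV.3]{acgh}. The \emph{Brill-Noether variety} $G=\Grdab(X,p,q)$ is the closed subscheme of pairs with ramification at least $\alpha$ at $p$ and at least $\beta$ at $q$. That is, it is cut out by requiring the maps
$$V\to H^0\big(L|_{(\alpha_j+j)p}\big)\qquad\text{and}\qquad V\to H^0\big(L|_{(\beta_j+j)q}\big)$$
to have rank at most $j$, for $0\le j\le r$.
\end{definition}

By the Brill-Noether theorem, $G$ is empty or of the expected dimension $\rho$ when $(X,p,q)$ is general. We are interested in the number $\chi(G)=\sum_i(-1)^ih^i(G,\cO_G)$. For $\rho=0$ it is a number of linear series, whose computation goes back to Castelnuovo. For $\rho=1$ it determines the genus of the curve $G$, which was found in \cite{clpt}. Chan and Pflueger computed it for all $\rho$ in terms of the following shape.

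\begin{definition}\label{def:sigma}
The skew shape attached to $(g,r,d,\alpha,\beta)$ is
$$\sigma=\{(x,y)\in\ZZ^2:\ 0\le y\le r,\ -\alpha_y\le x<g-d+r+\beta_{r-y}\}.$$
\end{definition}

\begin{thm}[Chan-Pflueger \cite{cp}]\label{thm:main}
For all $g,r,d,\alpha,\beta$ as above, a general twice-marked curve $(X,p,q)$ of genus $g$ satisfies
$$\chi(\Grdab(X,p,q))=(-1)^{g-|\sigma|}\cdot\#\{\text{standard set-valued tableaux on $\sigma$ of content }\{1,\ldots,g\}\}.$$
\end{thm}

\noindent The tableaux are defined in \S\ref{ss:svt}. The shape $\sigma$ may be disconnected and may have empty rows.

There are two earlier routes to this theorem. The proof in \cite{cp} degenerates $X$ to a chain of elliptic curves. It needs a flat family of schemes of limit linear series \cite{mo}, the cohomology of relative Richardson varieties \cite{cp-rel}, and M\"obius inversion over a poset of strata. Anderson, Chen and Tarasca \cite{act} work on the smooth curve. They prove a determinantal formula for a class of degeneracy loci in connective $K$-theory, expand $\chi(G)$ as a signed sum of tableau counts on larger skew shapes, and deduce Theorem~\ref{thm:main} for one marked point. For two marked points, their sum is matched with the set-valued count by a row insertion algorithm in \cite{cp-comb}. Determinants of this type are also linked to set-valued tableaux by Matsumura's Jacobi-Trudi formula for flagged skew Grothendieck polynomials \cite{mat}.

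The proof given here uses none of these results. We compute directly, from Koszul complexes and the cohomology of projective space, that $\chi(G)$ is the constant term of
\begin{equation}\label{eq:intro}
\Big(\sum_{i=0}^r\frac{1-w_i}{w_i}\Big)^{g}\cdot\det\Big(w_i^{\lambda_i-\mu_j+j-i}(1-w_i)^{i-j-1}\Big)_{0\le i,j\le r},
\end{equation}
where $\mu$ and $\lambda$ are the left and right borders of $\sigma$. The point is to leave \eqref{eq:intro} unexpanded. Multiplying the determinant by $w_i^{-1}-1$ gives two terms: in one, row $i$ of the shape is shortened by a box, and in the other the shape is unchanged. These are the two things that can happen when the largest label of a set-valued tableau is erased from row $i$. If that row ends directly above another box, so that it cannot hold the largest label, the contribution vanishes by antisymmetry. The theorem follows by induction. Apart from Riemann-Roch, we quote only the classical facts in \S\ref{ss:facts}.

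Several of the ideas have earlier sources. The closest work is \cite{act}, from which we take the geometric setting: two Schubert conditions in a Grassmann bundle over $\Pic^d(X)$, followed by Riemann-Roch. Formula \eqref{eq:intro} should be regarded as another form of their determinant, which likewise holds whenever $G$ has the expected dimension. We resolve Schubert varieties as Kempf and Laksov do \cite{kl}. Residue formulas like Lemma~\ref{lem:push} appear in \cite{allman,rs}, and the polynomial in Corollary~\ref{cor:weyl} is the bialternant form of a Grothendieck polynomial \cite{in}; we prove both statements. The induction is modeled on Sch\"utz's verification of his determinant for the totally asymmetric exclusion process \cite[\S2]{schutz}, and on the inductive proof of Aitken's formula for standard tableaux \cite[Theorem 5.6]{ar}. That process was connected with Grothendieck polynomials in \cite{ms}. Our contribution is the short derivation of \eqref{eq:intro}, and the observation that in this form the Euler characteristic visibly obeys the recursion for set-valued tableaux.

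\section{Preliminaries}

\subsection{Notation}\label{ss:notation}

The indices $i,j$ run from $0$ to $r$. We set
\begin{align*}
a_i&=\alpha_i+i, & b_i&=\beta_i+i &&\text{(the imposed vanishing orders)},\\
\mu_i&=-\alpha_i, & \lambda_i&=g-d+r+\beta_{r-i} &&\text{(the borders of $\sigma$)},
\end{align*}
and $\rho=g-(r+1)(g-d+r)-\sum_i\alpha_i-\sum_i\beta_i$.

A \emph{Laurent series} in $w=(w_0,\ldots,w_r)$ is a formal power series divided by a monomial. Negative powers of $1-w_i$ are always expanded as power series. We write $\CT$ for the constant term, and $\Res$ for the coefficient of $(w_0\cdots w_r)^{-1}$, or of $v^{-1}$ in the case of a single variable $v$. Put
$$\Delta(w)=\prod_{i<j}(w_j-w_i),\qquad U=\sum_i(w_i^{-1}-1),\qquad M_{\lambda,\mu}=\det\Big(w_i^{\lambda_i-\mu_j+j-i}(1-w_i)^{i-j-1}\Big).$$
The last definition makes sense for any $\lambda,\mu\in\ZZ^{r+1}$.

For a smooth complex projective variety $B$, we identify the class $[\mathcal F]$ of a coherent sheaf with its Chern character. Thus $K(B)$ will denote the image of the Grothendieck ring in $H^*(B,\QQ)$. By Grothendieck-Riemann-Roch, the Euler characteristic $\chi(B,-)$ and the pushforwards $\pi_![\mathcal F]=\sum_m(-1)^m[R^m\pi_*\mathcal F]$ are well defined on these rings. Classes of rank $0$ are nilpotent, so they may be substituted into power series.

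\subsection{Geometric background}\label{ss:facts}

The generality of the curve enters only through the Brill-Noether dimension theorem.

\begin{fact}[{\cite[Theorem 4.5]{eh}, \cite[Theorem 1.1]{oss}}]\label{fact:bn}
For general $(X,p,q)$, the scheme $G$ is empty or has pure dimension $\rho$.
\end{fact}

We need the remaining facts only over $\CC$.

\begin{fact}[\cite{hochster,ram}]\label{fact:schubert}
A Schubert variety $\Omega$ in a Grassmannian, with the scheme structure given by its rank conditions, is integral and Cohen-Macaulay, and has rational singularities. The last property means that $R\phi_*\cO_Z=\cO_\Omega$ for every resolution $\phi\colon Z\to\Omega$.
\end{fact}

\begin{fact}[{\cite[Lemma 1]{brion}}]\label{fact:cm}
Let $Y,Y'$ be equidimensional Cohen-Macaulay closed subschemes of a smooth variety. If $Y\cap Y'$ is empty or has the expected codimension, then $[\cO_{Y\cap Y'}]=[\cO_Y][\cO_{Y'}]$.
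\end{fact}

Let $J=\Pic^d(X)$, let $\theta\in H^2(J,\QQ)$ be the theta class, and let $\cL$ be the Poincar\'e bundle on $X\times J$ that is trivial on $\{p\}\times J$. For a divisor $D$ on $X$, let $E_D$ be the direct image of $\cL(-D\times J)$ on $J$, and put $E=E_0$.

\begin{fact}[{\cite[\S I.5, \S VIII.2]{acgh}}]\label{fact:picard}
We have $\int_J\theta^g=g!$. If $d-\deg D\ge 2g$, then $E_D$ is a vector bundle with fibers $H^0(X,L(-D))$, and $[E_D]=(d-\deg D+1-g)-\theta$.
\end{fact}

\subsection{Set-valued tableaux}\label{ss:svt}

For any nonincreasing $\lambda,\mu\in\ZZ^{r+1}$, let
$$\lambda/\mu=\{(x,y)\in\ZZ^2:\ 0\le y\le r,\ \mu_y\le x<\lambda_y\}.$$
We allow $\lambda_y<\mu_y$. The elements of $\lambda/\mu$ are called \emph{boxes}, and are drawn with $x$ increasing to the right and $y$ increasing downward. For the sequences of \S\ref{ss:notation} we have $\lambda/\mu=\sigma$.

\begin{definition}[\cite{buch,cp}]
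A \emph{standard set-valued tableau} on $\lambda/\mu$ of content $\{1,\ldots,n\}$ places each of the labels $1,\ldots,n$ in exactly one box, so that no box is empty, and each label is smaller than all labels in boxes to its right in the same row or below it in the same column. We write $T_n(\lambda/\mu)$ for the number of such tableaux, multiplied by $(-1)^{n-|\lambda/\mu|}$.
\end{definition}

\begin{example}
For $(g,r,d)=(5,1,4)$ and $\alpha=\beta=(0,0)$, the shape $\sigma$ is a $2\times2$ square. It carries ten tableaux of content $\{1,\ldots,5\}$, two of which are
$$\begin{array}{|c|c|}\hline 1,2&3\\\hline 4&5\\\hline\end{array}
\qquad\text{and}\qquad
\begin{array}{|c|c|}\hline 1&2,4\\\hline 3&5\\\hline\end{array}\ .$$
So $T_5(\sigma)=-10$, in agreement with the classical fact that $G^1_4(X)$ is a curve of genus $11$.
\end{example}

\section{Residues on a flag bundle}

Let $A$ be a vector bundle of rank $N$ on a smooth complex projective variety $B$, and define
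$$P_A(v)=\sum_{m=0}^N(v-1)^m\,[\Lambda^mA^\vee]\ \in K(B)[v].$$
This polynomial is multiplicative in short exact sequences, its leading coefficient is a unit, and $P_A(1)=1$. The coefficients of $P_A(v)-v^N$ have rank $0$, so they are nilpotent. Hence $P_A(v)$ has an inverse, which is a Laurent polynomial in $v^{-N}K(B)[v^{-1}]$.

If $\ell$ is a line bundle and $z=1-[\ell]$, then $P_\ell(v)=(v-z)/(1-z)$. If moreover a map $\ell\to A$ has zero scheme $Z$ that is empty or of codimension $N$, then its Koszul complex gives
\begin{equation}\label{eq:koszul}
[\cO_Z]=P_A(z).
\end{equation}

\begin{lemma}\label{lem:exp}
If $[A]=N-c$ with $c\in H^2(B,\QQ)$, then $P_A(v)=v^N\exp\big(-c\,(v^{-1}-1)\big)$.
\end{lemma}

\begin{proof}
The Chern roots $y_h$ of $A^\vee$ satisfy $\sum_h e^{my_h}=N+mc$ for all $m$. Therefore
$$P_A(1-s)=\prod_h(1-se^{y_h})=\exp\Big(-\sum_{m\ge1}(N+mc)\frac{s^m}{m}\Big)=(1-s)^N\exp\Big(\frac{-cs}{1-s}\Big).$$
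As $c$ is nilpotent, both ends are Laurent polynomials in $1-s$. Put $v=1-s$.
\end{proof}

Now suppose $N\ge r+1$. Let $\pi\colon\Fl(A)\to B$ be the bundle of flags $0=S_{-1}\subset S_0\subset\cdots\subset S_r\subseteq A$, with $S_i$ of rank $i+1$. Put $z_i=1-[S_i/S_{i-1}]$ and $z=(z_0,\ldots,z_r)$.

\begin{lemma}\label{lem:push}
For every power series $f\in K(B)[[w_0,\ldots,w_r]]$,
$$\pi_!f(z)=\Res\frac{f(w)\,\Delta(w)}{\prod_i(1-w_i)^{r+1-i}\,P_A(w_i)}.$$
\end{lemma}

\begin{proof}
First let $r=0$, and write $v=w_0$. Both sides are $K(B)$-linear in $f$. Both vanish on multiples of $P_A$: the left side by \eqref{eq:koszul}, since $S_0\to A$ vanishes nowhere, and the right side because there is then no pole. Since $P_A$ divides a power of $v$ and its leading coefficient is a unit, every $f$ is congruent modulo $P_A$ to a polynomial of degree less than $N$. So we may assume $f=(1-v)^m$ with $0\le m<N$.

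The left side is then $\pi_![\cO(-m)]$, which is $1$ for $m=0$ and $0$ otherwise. The right side is $\Res\big((1-v)^{m-1}/P_A(v)\big)$. For $m=0$ this is the sum of the coefficients of $1/P_A(v)$, which is $1/P_A(1)=1$. For $m>0$ it is $0$, because every term has degree at most $m-1-N\le-2$.

In general, $\Fl(A)$ is a tower of projective bundles whose $i$th step chooses the line $S_i/S_{i-1}$ in $A/S_{i-1}$. By the case $r=0$, to push forward along this step we replace $z_i$ by $w_i$, multiply by
$$\frac{1}{(1-w_i)P_{A/S_{i-1}}(w_i)}=\frac{1}{(1-w_i)P_A(w_i)}\prod_{h<i}\frac{w_i-z_h}{1-z_h},$$
and take the residue in $w_i$. Doing this for $i=r,r-1,\ldots,0$ gives the formula.
\end{proof}

\begin{corollary}\label{cor:weyl}
If $N=r+1$, then $\pi^*\pi_!\big(\prod_iz_i^{a_{r-i}}\big)=H(z)$, where $H$ is the polynomial
$$H(w)=\det\big(w_i^{a_j}(1-w_i)^{r-j}\big)\big/\Delta(w).$$
\end{corollary}

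\begin{proof}
On $\Fl(A)$ we have $A=S_r$, so $P_A(v)=\prod_h(v-z_h)/(1-z_h)$. By Lemma~\ref{lem:push}, the class in question is
$$\prod_h(1-z_h)^{r+1}\cdot\Res\frac{\Delta(w)\prod_jw_{r-j}^{a_j}(1-w_{r-j})^{-j-1}}{\prod_{i,h}(w_i-z_h)},$$
with $1/(w_i-z_h)$ expanded in powers of $z_h$. This is a universal power series in the $z_h$, so we may compute it treating them as indeterminates. Apply in each variable $w_i$ the partial fraction identity
$$\Res\frac{f(v)}{\prod_h(v-z_h)}=\sum_h\frac{f(z_h)}{\prod_{l\ne h}(z_h-z_l)}.$$
The factor $\Delta(w)$ kills all terms in which two variables receive the same value. The remaining terms have $w_{r-j}=z_{\tau(j)}$ for a permutation $\tau$. In such a term $\Delta(w)$ becomes $\sgn(\tau)\Delta(z_r,\ldots,z_0)$, and the denominator is $\prod_{h\ne l}(z_h-z_l)=\Delta(z)\Delta(z_r,\ldots,z_0)$. The total is
$$\frac{1}{\Delta(z)}\sum_\tau\sgn(\tau)\prod_jz_{\tau(j)}^{a_j}(1-z_{\tau(j)})^{r-j},$$
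which is $H(z)$.
\end{proof}

\section{Linear series on a smooth curve}

We now show that both sides of Theorem~\ref{thm:main} equal the constant term of \eqref{eq:intro}. The geometric statement is proved in \S\ref{ss:geom}, using the description of $G$ in \S\ref{ss:schubert}. The combinatorial statement is proved in \S\ref{ss:comb}.

\begin{thm}\label{thm:geom}
Let $(X,p,q)$ be any twice-marked curve for which $G$ is empty or has pure dimension $\rho$. Then, with $\lambda,\mu$ as in \S\ref{ss:notation},
$$\chi(G)=\CT\big(U^gM_{\lambda,\mu}\big).$$
\end{thm}

\begin{thm}\label{thm:comb}
For all nonincreasing $\lambda,\mu\in\ZZ^{r+1}$ and all $n\ge0$,
$$\CT\big(U^nM_{\lambda,\mu}\big)=T_n(\lambda/\mu).$$
\end{thm}

\subsection{The two Schubert conditions}\label{ss:schubert}

We begin with two reductions for Theorem~\ref{thm:geom}. First, $(X,p,q)$ is defined over an algebraically closed subfield of $k$ that embeds in $\CC$. Dimension and $\chi$ are unchanged by field extension, so we may assume $k=\CC$.

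Second, for $m\ge 0$ the map $(L,V)\mapsto(L(mp+mq),V)$ is an isomorphism from $G$ to the scheme defined by the data $d+2m$, $(\alpha_i+m)$, $(\beta_i+m)$. Indeed, in any family, the conditions with $j=0$ in Definition~\ref{def:G} force all sections to vanish along $mp+mq$, and once this divisor is removed the two sets of rank conditions agree. The change of data subtracts $m$ from every $\lambda_i$ and $\mu_i$, and preserves $M_{\lambda,\mu}$ and $\rho$. So we may assume
$$d\ge 2g+\max(a_r,b_r).$$

Now $G^r_d(X)$ is the Grassmann bundle $\Gr=\Gr(r+1,E)$ over $J$, which is smooth of dimension $g-(r+1)(g-d+r)$. The bundles $A_i=E_{a_{r-i}p}$ form a flag $0\ne A_0\subsetneq\cdots\subsetneq A_r\subseteq E$, and the conditions at $p$ define the subscheme
$$\Omega_p=\{\dim(V\cap A_i)\ge i+1\text{ for all }i\}\subseteq\Gr.$$
Locally over $J$, this is the product of the base with a Schubert variety of codimension $\sum\alpha_i$. By Fact~\ref{fact:schubert}, it is Cohen-Macaulay with rational singularities. The conditions at $q$ define $\Omega_q$ in the same way, and $G=\Omega_p\cap\Omega_q$ as schemes.

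Let $F=\Fl(E)$, with projections $\pi\colon F\to J$ and $\phi\colon F\to\Gr$, where $\phi$ sends a flag to $S_r$. The map $\phi$ identifies $F$ with the flag bundle of the tautological rank $r+1$ bundle on $\Gr$, and the classes $z_i$ are the same in both descriptions.

\begin{lemma}\label{lem:classes}
We have $[\cO_{\Omega_p}]=\phi_!\big(\prod_iz_i^{a_{r-i}}\big)$ and $[\cO_{\Omega_q}]=\phi_!\big(\prod_iz_i^{b_{r-i}}\big)$.
\end{lemma}

\begin{proof}
Let $Z_i\subseteq F$ be the locus where $S_h\subseteq A_h$ for all $h\le i$, with $Z_{-1}=F$. It is a tower of projective bundles over $J$: one chooses the line $S_h/S_{h-1}$ in $A_h/S_{h-1}$ for $h\le i$, and in $E/S_{h-1}$ for $h>i$. So $Z_i$ is smooth and irreducible, of codimension $a_{r-i}$ in $Z_{i-1}$. Inside $Z_{i-1}$ it is the zero scheme of $S_i/S_{i-1}\to E/A_i$. By Fact~\ref{fact:picard} we have $[E/A_i]=a_{r-i}$, so $P_{E/A_i}(v)=v^{a_{r-i}}$ by Lemma~\ref{lem:exp}. Applying \eqref{eq:koszul} for each $i$ in turn, we get $[\cO_{Z_r}]=\prod_iz_i^{a_{r-i}}$ in $K(F)$.

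The map $\phi$ sends $Z_r$ to $\Omega_p$. Over the dense open subset where $\dim(V\cap A_i)=i+1$ for all $i$, it has the inverse $S_i=V\cap A_i$. Thus $Z_r\to\Omega_p$ is a resolution, and $\phi_![\cO_{Z_r}]=[\cO_{\Omega_p}]$. The same proof applies at $q$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geom}}\label{ss:geom}

The hypothesis says that $\Omega_p\cap\Omega_q$ is empty or has the expected codimension in $\Gr$. So $[\cO_G]=[\cO_{\Omega_p}][\cO_{\Omega_q}]$ by Fact~\ref{fact:cm}. Lemma~\ref{lem:classes} and Corollary~\ref{cor:weyl}, applied to $\phi$, give $\phi^*[\cO_{\Omega_p}]=H(z)$. By Lemma~\ref{lem:classes} for $q$ and the projection formula,
$$\chi(G)=\chi(F,\xi)=\chi(J,\pi_!\xi),\qquad\text{where }\ \xi=H(z)\prod_iz_i^{b_{r-i}}.$$
We compute $\pi_!\xi$ by Lemma~\ref{lem:push}. The factor $\Delta(w)$ there cancels the denominator of $H(w)$, and $1/P_E(v)=v^{g-d-1}\exp(\theta(v^{-1}-1))$ by Fact~\ref{fact:picard} and Lemma~\ref{lem:exp}. Hence
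$$\pi_!\xi=\Res\Big(e^{\theta U}\det\big(w_i^{a_j}(1-w_i)^{r-j}\big)\prod_iw_i^{b_{r-i}+g-d-1}(1-w_i)^{i-r-1}\Big)=\CT\big(e^{\theta U}M_{\lambda,\mu}\big).$$
For the second equality, move the $i$th factor of the product into row $i$, and use
$$a_j+b_{r-i}+g-d=\lambda_i-\mu_j+j-i.$$
Since $J$ has trivial tangent bundle, $\chi(J,\pi_!\xi)=\int_J\pi_!\xi$. Finally, $\int_Je^{\theta U}=U^g$ because $\int_J\theta^g=g!$. \qed

\subsection{Proof of Theorem~\ref{thm:comb}}\label{ss:comb}

Fix $\mu$, and let $e_0,\ldots,e_r$ be the standard basis of $\ZZ^{r+1}$. Call an index $i$ \emph{free} for $\lambda$ if $\lambda-e_i$ is still nonincreasing, that is, if $i=r$ or $\lambda_i>\lambda_{i+1}$. The rules
\begin{align}
f_{n+1}(\lambda)&=\sum_{i\text{ free}}\big(f_n(\lambda-e_i)-f_n(\lambda)\big),\label{eq:rec}\\
f_0(\lambda)&=\begin{cases}1&\text{if }\lambda_i\le\mu_i\text{ for all }i,\\0&\text{otherwise}\end{cases}\label{eq:init}
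\end{align}
determine $f_n(\lambda)$ for all $n\ge 0$ and all nonincreasing $\lambda$. We check that both sides of the theorem obey them.

\smallskip
\emph{The tableaux.} A tableau with no labels exists only on the empty shape, where it is unique. This is \eqref{eq:init}. In a tableau of content $\{1,\ldots,n+1\}$, the label $n+1$ lies in a box with no box to its right or below it. These are the boxes $(\lambda_i-1,i)$ with $i$ free and $\lambda_i>\mu_i$. Fix such an $i$. Erasing $n+1$ from this box leaves a tableau on $(\lambda-e_i)/\mu$ if the label was alone there, and a tableau on $\lambda/\mu$ if it was not. Every tableau of content $\{1,\ldots,n\}$ on either shape arises exactly once. Taking signs into account, the box contributes
$$T_n((\lambda-e_i)/\mu)-T_n(\lambda/\mu)$$
to $T_{n+1}(\lambda/\mu)$. For a free index with $\lambda_i\le\mu_i$, the two shapes coincide and this difference is zero. This proves \eqref{eq:rec}.

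\smallskip
\emph{The recursion for the constant term.} We have
$$\CT\big(U^{n+1}M_{\lambda,\mu}\big)=\sum_i\CT\big(U^n(w_i^{-1}-1)M_{\lambda,\mu}\big),\qquad (w_i^{-1}-1)M_{\lambda,\mu}=M_{\lambda-e_i,\mu}-M_{\lambda,\mu}.$$
So \eqref{eq:rec} holds provided that the $i$th summand vanishes when $\lambda_i=\lambda_{i+1}$. In that case, multiplying row $i$ of the matrix by $w_i^{-1}-1=(1-w_i)/w_i$ turns its entries into
$$w_i^{\lambda_{i+1}-\mu_j+j-(i+1)}(1-w_i)^{(i+1)-j-1}.$$
This is row $i+1$, with $w_i$ in place of $w_{i+1}$. Since $U$ is symmetric, the series $U^n(w_i^{-1}-1)M_{\lambda,\mu}$ changes sign when $w_i$ and $w_{i+1}$ are exchanged. Its constant term is therefore zero.

\smallskip
\emph{The initial value of the constant term.} Row $i$ involves only $w_i$, so $\CT M_{\lambda,\mu}=\det(c_{ij})$, where
$$c_{ij}=\CT\big(v^{\lambda_i-\mu_j+j-i}(1-v)^{i-j-1}\big).$$
Suppose $\lambda_h>\mu_h$ for some $h$. For $i\le h\le j$, the exponent of $v$ is at least $\lambda_h-\mu_h>0$, so $c_{ij}=0$. The first $h+1$ rows are then supported in $h$ columns, and the determinant is $0$. Suppose instead that $\lambda_i\le\mu_i$ for all $i$. Then $c_{ii}=\CT\big(v^{\lambda_i-\mu_i}/(1-v)\big)=1$. For $i>j$, the entry $c_{ij}$ is the constant term of a Laurent polynomial of top degree $\lambda_i-\mu_j-1\le\lambda_i-\mu_i-1<0$, so it is $0$. The matrix is unitriangular, and its determinant is $1$. This proves \eqref{eq:init}. \qed

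\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Fact~\ref{fact:bn}, a general $(X,p,q)$ satisfies the hypothesis of Theorem~\ref{thm:geom}. Combining that theorem with the case $n=g$ of Theorem~\ref{thm:comb} gives $\chi(G)=\CT(U^gM_{\lambda,\mu})=T_g(\sigma)$.
\end{proof}

\end{document}
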